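\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\def\co{\colon\thinspace}
\newcommand{\Comm}{{\rm Comm}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\one}{\mathbf{1}}

\title{The quasi-isometry invariance of Seifert subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that quasi-isometries between finitely generated groups preserve maximal Seifert subgroups whose fibers grow subexponentially in the ambient group. We apply this to JSJ decompositions of every rank, and to two-ended splittings of groups that are not finitely presented.
\end{abstract}

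\section{Introduction}

A quasi-isometry ignores the group law, so there is no general reason for it to carry a subgroup close to a subgroup. The vertex groups of JSJ decompositions are among the main exceptions. Call a group VPC$n$ if it is virtually polycyclic of Hirsch length $n$. Scott and Swarup \cite{SS} construct a canonical decomposition $\Gamma_n(G)$ of a finitely presented group $G$ that records its splittings over VPC$n$ subgroups, provided that $G$ has no codimension-one VPC subgroups of smaller length. The vertices that carry these splittings are isolated, of commensurizer type, or of Fuchsian type.

For $n=1$, all of these are invariant under quasi-isometries, by the work of Papasoglu \cite{Pap05} and Vavrichek \cite{Vav}; see also \cite{CM}. For $n>1$, Margolis \cite{Mar18,Mar21} has proved invariance results, under homological hypotheses, for subgroups that separate $G$ into at least three pieces. The vertices of Fuchsian type are out of reach of these methods, since the separating subgroups in them have only two sides and cross one another. The model result for such vertices is the theorem of Kapovich and Leeb \cite{KL} on the Seifert components of Haken 3-manifolds. There are also invariance theorems that assume Poincar\'e duality for the vertex groups of a splitting \cite{MSW,Pap07}.

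In this paper we treat vertices of Fuchsian type in every rank. We assume no finiteness property of $G$ beyond finite generation, and the other vertex groups are unrestricted except through the conditions below.

\begin{defn}\label{seifert}
Let a finitely generated group $G$ act minimally and without inversions on a tree $T$. Let $P$ be the stabilizer of a vertex $v$, and let $F$ be a finitely generated normal subgroup of $P$. We call $P$ a {\em Seifert subgroup with fiber $F$} if
\begin{enumerate}
\item $P/F$ acts properly on $\HH$ as a non-elementary convex cocompact group;
\item the stabilizer of each edge at $v$ preserves a boundary line of the convex hull of the limit set of $P/F$; and
\item $F$ has one coend in $G$.
\end{enumerate}
The stabilizers in $P$ of the boundary lines are the {\em boundary subgroups}.

We call $P$ {\em maximal} if there is no $k\in G$ with the following properties: $k$ acts hyperbolically on $T$ with axis through $v$, $k$ centralizes a finite index subgroup $F_0$ of $F$, and $\langle F_0,k\rangle$ has at least two coends.
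\end{defn}

The third condition says that $F$ does not coarsely separate $G$. For finite $F$ it says that $G$ is one-ended. Maximality holds if $P$ is the commensurizer $\Comm_G(F)$, and it holds for the vertex groups of Fuchsian type in $\Gamma_n(G)$.

We say that $F$ has {\em subexponential growth in $G$} if the number of elements of $F$ of length at most $r$ in $G$ is $e^{o(r)}$. Finite subgroups, and undistorted or polynomially distorted virtually nilpotent subgroups, have this property. We write $Y\approx Y'$ when $d_{Haus}(Y,Y')<\infty$. The main theorem is as follows.
\medskip

\noindent{\bf Theorem \ref{main}.} {\it Let $f\co G\to G'$ be a quasi-isometry between finitely generated groups. Let $P\ne G$ be a maximal Seifert subgroup of $G$ whose fiber $F$ has subexponential growth in $G$. Then there are subgroups $F'\lhd P'$ of $G'$ such that $P'/F'$ is a convex cocompact Fuchsian group and
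$$f(F)\approx F',\qquad f(P)\approx P',\qquad f(\Comm_G(F))\approx\Comm_{G'}(F').$$
Moreover, $f$ takes each boundary subgroup of $P$ to within finite Hausdorff distance of a boundary subgroup of $P'$, and the latter has at least two coends in $G'$.}
\medskip

When the fiber is nilpotent, this produces a splitting of $G'$.
\medskip

\noindent{\bf Corollary \ref{split}.} {\it In Theorem \ref{main}, suppose that $F$ is virtually nilpotent of Hirsch length $n-1$. Then $G'$ splits over a virtually polycyclic subgroup of Hirsch length at most $n$.}
\medskip

For JSJ decompositions we obtain the following.
\medskip

\noindent{\bf Theorem \ref{jsj}.} {\it Let $n\ge1$, and let $f\co G\to G'$ be a quasi-isometry between one-ended, finitely presented groups that have no codimension-one VPC subgroups of length less than $n$. Let $P\neq G$ be a vertex group of Fuchsian type of $\Gamma_n(G)$ whose fiber has subexponential growth in $G$. Then $f(P)\approx Q$ for a vertex group $Q$ of Fuchsian type of $\Gamma_n(G')$, and $f$ takes the fiber of $P$ to within finite Hausdorff distance of the fiber of $Q$.}
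\medskip

Our methods also give something new when $n=1$. The proof in \cite{Pap05} rests on a characterization of two-ended splittings by separating quasi-lines, and Papasoglu has shown that this characterization fails for finitely generated groups \cite{Pap12}. In the presence of a Fuchsian vertex, the splitting is invariant nonetheless. Here neither maximality nor any growth condition has to be assumed.
\medskip

\noindent{\bf Theorem \ref{fg}.} {\it Let $G$ be a one-ended, finitely generated group that has a Seifert subgroup with finite fiber. Then every finitely generated group quasi-isometric to $G$ splits over a two-ended subgroup or is virtually a surface group.}
\medskip

These results do not show that all splittings over $\mathbb{Z}^n$ are invariant under quasi-isometries. We prove nothing about isolated vertices of $\Gamma_n(G)$, or about fibers that grow exponentially in $G$.

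The proof attaches to $P$ a ``winding class'' $\beta$, which records how loops in $G$ link the fiber. The central fact, Proposition \ref{local}, is that a bilipschitz bijection of $G$ that is the identity on a large ball must preserve $\beta$. To prove it, we observe that $F$ is centralized by a free group, and that a random ray in this free group escapes from every set of subexponential growth. We never fill loops by discs, which is why finite presentability plays no role.

Several ingredients have antecedents. Winding numbers are central to Bowditch's work on planar groups \cite{Bow04}. Finding a subgroup as the stabilizer of a cohomology class is Kleiner's method of mobility sets, as presented in \cite{Mar18}. Comparing translates that agree on a large ball goes back to \cite{Pap05} and \cite{Vav}. Coarse separation by sets of subexponential growth has been studied by Bensaid, Genevois and Tessera \cite{BGT24,BGT26}.

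\section{Basic definitions and facts about Seifert subgroups}

In this section we construct the winding class of a Seifert subgroup, together with a family of ``half-walls'' that carry it.

We identify a finitely generated group $G$ with the vertex set of a Cayley graph, and write $L_g$ for left translation by $g$. A {\em $\lambda$-map} is a $\lambda$-bilipschitz bijection. We write $N_r(Y)$ for the closed $r$-neighborhood of $Y$. A statement holds {\em far from $Y$} if it holds outside $N_r(Y)$ for some $r$. For $B\subset G$, let $\partial B$ be the set of endpoints of the edges that have exactly one end in $B$. A family of sets $Y$ has {\em uniformly subexponential growth} if $|Y\cap N_r(x)|\le\kappa(r)$ for all $Y$, $x$ and $r$, where $\kappa(r)=e^{o(r)}$.

Let $H$ be a subgroup of $G$. A component of $G-N_r(H)$ is {\em deep} if it lies in no neighborhood of $H$. The number of {\em coends} of $H$ is the supremum over $r$ of the number of deep components. For fixed $r$ there are finitely many $H$-orbits of components, so the components that are not deep lie in a single neighborhood of $H$. The stabilizer in $H$ of a component acts cocompactly on its boundary. If there are two deep components, then the stabilizer $J$ of either one has {\em codimension one}, that is, $e(G,J)\geq2$. Recall also that $g\in\Comm_G(H)$ if and only if $gH\approx H$ \cite[Lemma 4.1]{Vav}.

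\begin{convention}
Until the end of Section \ref{sec4}, $P$ is a Seifert subgroup of $G$ whose fiber $F$ has subexponential growth in $G$. We write $\Phi=P/F$, let $\Lambda\subset S^1$ be its limit set, and let $C\subset\HH$ be the convex hull of $\Lambda$. We allow $P=G$.
\end{convention}

Each boundary line $\ell$ of $C$ bounds an open half-plane $U_\ell$ disjoint from $C$. For each edge $e$ at $v$ choose, $P$-equivariantly, a boundary line $\ell_e$ preserved by the stabilizer of $e$. Let $\Pi_e$ be the set of $x\in G$ such that the segment $[v,xv]$ begins with $e$. The sets $\Pi_e$ partition $G-P$. By minimality, none of them lies in a neighborhood of $P$.

Since $P$ acts freely on $G$, there is a $P$-equivariant map
$$\pi\co G\to\HH\quad\hbox{with}\quad \pi(P)\subset C\quad\hbox{and}\quad\pi(\Pi_e)\subset U_{\ell_e}.$$
This map is constant on each coset $Fx$. A sequence in $P$ leaves every neighborhood of $F$ exactly when its image leaves every compact set.

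\begin{lem}\label{pi}
For each $r$ there is an $r'$ such that, if $d(x,y)\le r$, then either $x$ and $y$ lie in the same $\Pi_e$, or there is a $p\in P$ with $x,y\in N_{r'}(p)$ and $[\pi(x),\pi(y)]\subset N_{r'}(\pi(p))$.
\end{lem}

\begin{proof}
If $x$ and $y$ do not lie in the same $\Pi_e$, then $v\in[xv,yv]$. Thus $x^{-1}v$ lies on one of the finitely many segments $[v,gv]$ with $d(1,g)\le r$. It follows that such pairs $(x,y)$ fall into finitely many $P$-orbits.
\end{proof}

In particular, if $p\in P$ is within a bounded distance of $\Pi_e$, then $\pi(p)$ is within a bounded distance of $\ell_e$.

All functions below take values in $\mathbb{Z}/2$. For a function $u$ on $G$, put $\delta u(x,y)=u(x)+u(y)$. A function on the edges of a graph has the form $\delta u$ if and only if it sums to zero around every loop.

\begin{defn}
A {\em winding function about $Y\subset G$} is a symmetric function $c$ on $G\times G$, zero on the diagonal, such that for each $r$ we have
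$$c(x,y)+c(y,z)+c(z,x)=0$$
for all triples of diameter at most $r$ that are far from $Y$. We write $c(\gamma)$ for the sum of $c$ around a loop $\gamma$. Winding functions about $Y$ and $Y'$ are {\em equivalent} if $Y\approx Y'$ and they agree on all edge loops far from $Y$. An equivalence class is a {\em winding class}, and it is {\em trivial} if it contains the zero function.
\end{defn}

Fix $r$. If $d(x,y)\le r$ and $x$ is far from $Y$, then $c(x,y)$ is the sum of $c$ along a geodesic from $x$ to $y$. Hence equivalent functions also agree on loops with steps of length at most $r$ that are far from $Y$. It follows that a bilipschitz bijection $\varphi$ carries winding classes to winding classes, by the formula $(\varphi c)(x,y)=c(\varphi^{-1}x,\varphi^{-1}y)$. In particular $G$ acts on its winding classes.

Choose a point $o\in C$ that lies on none of the segments $[\pi(x),\pi(y)]$. For $\xi\in S^1$, let $c_\xi(x,y)$ be $1$ if $[\pi(x),\pi(y)]$ crosses the ray $[o,\xi)$, and $0$ otherwise. Points of the ray count as lying on its counterclockwise side. For $\xi\neq\eta$, let $B_{\xi\eta}$ be the preimage under $\pi$ of the sector swept out counterclockwise from $[o,\xi)$ to $[o,\eta)$, including the first ray and not the second. Then
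\begin{equation}\label{cob}
c_\xi+c_\eta=\delta\one_{B_{\xi\eta}},
\end{equation}
and $c_\xi(\gamma)$ is the mod 2 winding number about $o$ of the polygon $\pi(\gamma)$.

\begin{lem}\label{beta}
The $c_\xi$ are winding functions about $F$, and they all represent the same class $\beta$. This class is fixed by $P$ and is nontrivial. Moreover, every boundary line is of the form $\ell_e$.
\end{lem}

\begin{proof}
By Lemma \ref{pi}, a triple of bounded diameter far from $F$ spans a triangle that lies in some $U_\ell$ or is far from $o$. So $c_\xi$ is a winding function, and by (\ref{cob}) its class does not depend on $\xi$. Write $c=c_\xi$.

For $p,q\in P$, let $b_{p,q}(x,y)$ record whether $[\pi(x),\pi(y)]$ crosses the segment $[po,qo]\subset C$. Then $b_{p,q}$ agrees with $pc+qc$ on all loops. By Lemma \ref{pi} it vanishes on edges far from $F$. Thus $P$ fixes $\beta$.

Suppose that $\beta$ is trivial. Then $c$ is a coboundary on $G-N_s(F)$ for some $s$. So there is a function $b$ on edges, vanishing far from $F$, that agrees with $c$ on all loops. Choose $a,a'\in P$ acting hyperbolically on $\HH$ with crossing axes, and let $\gamma$ be a bi-infinite periodic edge path through the powers of $a'$. For large $m$, the path $\gamma$ misses the supports of $a^mb$ and $a^{-m}b$, and $\pi(\gamma)$ crosses $[a^{-m}o,a^mo]$ an odd number of times. The function $b_{a^{-m},a^m}+a^{-m}b+a^mb$ vanishes on all loops, so it equals $\delta w$ for some $w$. It also vanishes far from $F$. Since $w$ takes different values on the two ends of $\gamma$, the subgroup $F$ has at least two coends. This is a contradiction.

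Finally, suppose that $\ell$ is not of the form $\ell_e$, and let $\zeta$ lie in the open arc of $S^1$ that bounds $U_\ell$. The ray $[o,\zeta)$ meets no $U_{\ell_e}$ and leaves every neighborhood of $C$. By Lemma \ref{pi}, $c_\zeta$ vanishes on edges far from $F$, which would make $\beta$ trivial.
\end{proof}

The next lemma turns symmetries of a winding class into separating subgroups. It holds in any finitely generated group.

\begin{lem}\label{cyclic}
Suppose that $k$ centralizes a subgroup $F_0$, that no nonzero power of $k$ lies in $F_0$, and that $k$ fixes a nontrivial winding class about $F_0$. Then $H=\langle F_0,k\rangle$ has at least two coends.
\end{lem}

\begin{proof}
Let $c$ represent the class. As above, there is a function $b$ on edges, vanishing far from $F_0$, that agrees with $c+kc$ on all loops. We have $d(k^iF_0,k^jF_0)\to\infty$ as $|i-j|\to\infty$, so the sums
$$b_*=\sum_{i\in\mathbb{Z}}k^ib\qquad\hbox{and}\qquad b_+=\sum_{i\ge0}k^ib$$
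are locally finite. For a fixed loop $\gamma$ we have $(k^ic)(\gamma)=0$ when $|i|$ is large, since $\gamma$ is then far from $k^iF_0$. By telescoping, $b_*(\gamma)=0$ and $b_+(\gamma)=c(\gamma)$. Hence $b_*=\delta w$ for some $w$, and $\delta w$ vanishes far from $H$.

If $H$ has fewer than two coends, we may assume that $w=0$ outside $N_s(H)$, where $s$ is large. The $(s+1)$-neighborhoods of $H_+=\bigcup_{i\ge0}k^iF_0$ and $H_-=\bigcup_{i<0}k^iF_0$ are disjoint far from $F_0$. Thus $b_+=\delta(w\one_{N_s(H_+)})$ far from $F_0$. So $c$ vanishes on loops far from $F_0$, a contradiction.
\end{proof}

We now use the growth of $F$ for the first time.

\begin{lem}\label{E}
Let $S$ be a subgroup of $P$ whose image in $\Phi$ is non-elementary. Then $S$ contains a free group $E$ of rank two that centralizes $F$ and acts on $\HH$ as an orientation-preserving Schottky group. Moreover, $E$ can be chosen so that the nearest point projections of boundary lines to geodesics with both ends in the limit set $\partial E$ have uniformly bounded diameter.
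\end{lem}

\begin{proof}
Take a free subgroup of $S$ of rank two that acts as a Schottky group. Its elements of length $j$ conjugate the generators of $F$ to elements of $F$ of length $O(j)$ in $G$. There are only $e^{o(j)}$ possibilities for these conjugates, so two distinct elements induce the same automorphism of $F$. Hence the centralizer of $F$ meets our free group in a nontrivial normal subgroup, and this subgroup is again non-elementary.

Its axes are dense among the geodesics with both ends in its limit set, which is perfect, while the boundary lines form a locally finite family. So it contains two orientation-preserving hyperbolic elements with distinct axes that are not boundary lines. By discreteness, for each $r$ these axes meet the $r$-neighborhoods of boundary lines in segments of uniformly bounded length.

Let $E$ be generated by high powers of the two elements. A geodesic with ends in $\partial E$ stays close to a concatenation of long segments of translates of the two axes, and the closeness does not depend on the powers. It therefore follows each boundary line for a uniformly bounded length only.
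\end{proof}

Fix such a subgroup $E\le P$ and a free basis for it. We identify $\partial E\subset\Lambda$ with the set of infinite reduced words, and write $\xi(j)$ for the prefix of $\xi$ of length $j$. The {\em half-wall} of $\xi\in\partial E$ is
$$W_\xi=\bigcup_{j\geq0}F\xi(j).$$

\begin{lem}\label{walls}
\begin{enumerate}
\item The half-walls have uniformly subexponential growth.
\item If $\xi\ne\eta$ and $r\geq 0$, then $N_r(W_\xi)\cap N_r(W_\eta)$ lies in a neighborhood of $F$.
\item For each $r$ there is an $r'$ such that, for all $\xi\in\partial E$, if $d(x,y)\le r$ and $c_\xi(x,y)=1$, then $x,y\in N_{r'}(W_\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $u,u'\in E$, take a line through them in the Cayley tree of $E$, and let $A\subset C$ be the geodesic with the same ends. Each $U_\ell$ projects to $A$ with uniformly bounded diameter. By Lemma \ref{pi}, the composition of $\pi$ with projection to $A$ is therefore Lipschitz, with a uniform constant. Hence the distance from $u$ to $u'$ in $E$ is bounded by a fixed affine function of $d(Fu,Fu')$.

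This gives (2). It also shows that a ball of radius $r$ meets $O(r)$ of the cosets in a half-wall, which gives (1). For (3), the ray $[o,\xi)$ lies in $C$, so Lemma \ref{pi} provides a $p\in P$ near $x$ and $y$ with $\pi(p)$ near the ray. The ray stays uniformly close to the points $\pi(\xi(j))$, so $p$ is close to $W_\xi$.
\end{proof}

By (\ref{cob}), it follows that $\partial B_{\xi\eta}$ lies in a uniform neighborhood of $W_\xi\cup W_\eta$. Our last preliminary says that each side of this set is locally attached to $P$.

\begin{lem}\label{escape}
For each $J$ there is a $t_0$, and for each $t_1$ there is then an $L$, with the following property. Let $W=W_\xi\cup W_\eta$, and suppose that $t_0\le d(x,W)\le t_1$. Then $x$ is joined to a point of $P$ by an edge path of length at most $L$ that misses $N_J(W)$.
\end{lem}

\begin{proof}
We may assume that $x\in\Pi_e$. By Lemma \ref{pi} there is an $r_1$ such that every vertex outside $\Pi_e$ and adjacent to it lies in $N_{r_1}(P)$. Put $J'=J+r_1+1$ and $Z(s)=W\cap N_s(\Pi_e)$. The set $\pi(Z(s))$ lies within a bounded distance of $\ell_e$. So by Lemma \ref{E}, the elements $u\in E$ for which $Fu$ meets $Z(s)$ form a set of diameter at most some $D(s)$ in $G$.

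We claim that $x$ is joined to $P$ by a path of bounded length that misses $N_{J'}(Z(J'))$. If $Z(J')$ is empty, take a geodesic from $x$ to $W$. Otherwise choose $u\in E$ such that $uF=Fu$ meets $Z(J')$. Then $N_{J'}(Z(J'))\subset N_R(uF)$, where $R=D(J')+J'$. Since $F$ has one coend, we can choose $t_0\geq J'$ so that all points at distance at least $t_0$ from $F$ lie in the unique deep component of $G-N_R(F)$. This component meets $P$. The point $u^{-1}x$ lies in it and is within $t_1+D(t_1)$ of $F$. There are finitely many $F$-orbits of such points, and the claim follows.

Stop the path at its first vertex outside $\Pi_e$. A point of $W$ within $J+r_1$ of the stopped path would lie in $Z(J')$, so there is no such point. Now continue to $P$ by a path of length at most $r_1$.
\end{proof}

\section{The local rigidity of the winding class}

The goal of this section is the following proposition.

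\begin{prop}\label{local}
For each $\lambda$ there are constants $\rho$ and $R$ such that every $\lambda$-map $\psi\co G\to G$ that fixes $N_\rho(1)$ pointwise satisfies
$$d_{Haus}(\psi(F),F)\le R\qquad\hbox{and}\qquad\psi\beta=\beta.$$
\end{prop}

Fix $\lambda$, and let $\mathcal{B}$ be the family of sets $\psi(B_{\xi\eta})$, where $\psi$ is a $\lambda$-map of $G$ and $\xi,\eta\in\partial E$. By Lemma \ref{walls}, the boundaries of these sets have uniformly subexponential growth. The {\em sides} of a set $B$ are $B$ and $G-B$. We give $\partial E$ the probability measure for which $\alpha(j)$ is uniformly distributed among the reduced words of length $j$.

\begin{lem}\label{sat}
Let $B\in\mathcal{B}$ and $x\in G$, and let $\alpha\in\partial E$ be random.
\begin{enumerate}
\item Almost surely, $d(x\alpha(j),\partial B)\to\infty$.
\item The probability that $x\alpha(j)$ changes sides after time $j_0$ tends to zero as $j_0\to\infty$, uniformly in $B$ and $x$.
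\item There is a constant $J$, depending only on $\mathcal B$, such that any two points of a left coset of $F$ that are both outside $N_J(\partial B)$ lie on the same side of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ bound the lengths in $G$ of the basis elements of $E$. For $j\geq1$, the point $x\alpha(j)$ is uniformly distributed over at least $3^j$ points of $N_{Mj}(x)$. So it lies in $N_s(\partial B)$ with probability at most
$$3^{-j}\,|N_s(1)|\,\kappa(Mj+s),$$
and this is summable in $j$. The Borel--Cantelli lemma gives (1). A change of sides at time $j$ forces $x\alpha(j)\in N_M(\partial B)$, which gives (2).

For (3), choose $j_0$ so that the probability in (2) is less than $1/2$, and put $J=Mj_0$. If $x\notin N_J(\partial B)$, then with probability greater than $1/2$ the sequence $x\alpha(j)$ stays on the same side as $x$. Let $z\in F$. As $E$ centralizes $F$, the sequence $xz\alpha(j)=x\alpha(j)z$ remains at a constant distance from $x\alpha(j)$. By (1), the two sequences almost surely end up on the same side. So if $xz\notin N_J(\partial B)$ too, then $x$ and $xz$ are on the same side.
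\end{proof}

We say that a sequence {\em escapes into} a side of $B$ if it eventually lies in that side and its distance from $\partial B$ tends to infinity. We write $(\xi,\eta)$ for the counterclockwise arc of $S^1$ from $\xi$ to $\eta$.

\begin{lem}\label{generic}
Let $I_1,\dots,I_4$ be disjoint closed arcs of $S^1$ whose interiors meet $\partial E$. There is a $\rho$ such that, for every $\lambda$-map $\psi$ fixing $N_\rho(1)$ pointwise, there are points $\xi\in I_1$, $\eta\in I_2$, $\xi'\in I_3$ and $\eta'\in I_4$ of $\partial E$ with the following properties.
\begin{enumerate}
\item For $\alpha\in\{\xi,\eta\}$, the sequence $\alpha(j)$ escapes into $\psi(B_{\xi'\eta'})$ if $\alpha\in(\xi',\eta')$, and into its complement otherwise.
\item For $\omega\in\{\xi',\eta'\}$, the sequence $\psi(\omega(j))$ escapes into $B_{\xi\eta}$ if $\omega\in(\xi,\eta)$, and into its complement otherwise.
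\end{enumerate}
\end{lem}

\begin{proof}
For each $i$, choose a reduced word all of whose infinite extensions lie in the interior of $I_i$. Choose $\xi,\eta,\xi',\eta'$ independently at random, conditioned to begin with these words. The conditioning multiplies probabilities by at most a constant.

For $j_0$ large, the direction of $\pi(\xi(j_0))$ as seen from $o$ always lies in $I_1$. So $\xi(j_0)\in B_{\xi'\eta'}$ if and only if $\xi\in(\xi',\eta')$. If $\rho\ge Mj_0$, then $\psi$ fixes $\xi(j_0)$, so the same is true with $\psi(B_{\xi'\eta'})$ in place of $B_{\xi'\eta'}$. Now condition on $\xi'$ and $\eta'$ and apply Lemma \ref{sat}. For $j_0$ large, the assertion about $\xi$ fails with probability less than $1/4$. The same holds for $\eta$, and also for $\xi'$ and $\eta'$, using the set $\psi^{-1}(B_{\xi\eta})\in\mathcal{B}$. So all four assertions hold with positive probability.
\end{proof}

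\begin{proof}[Proof of Proposition \ref{local}]
We first show that $\psi$ preserves the fiber. Fix points $\xi_1,\xi_2,\eta_1,\eta_2$ of $\partial E$ in counterclockwise order, and put $B_i=B_{\xi_i\eta_i}$. Let $J$ be as in Lemma \ref{sat}. By Lemma \ref{walls}, there are points $x_i,y_i\in E$ on opposite sides of $B_i$ and outside $N_J(\partial B_i)$. If $\rho$ is large, they are also on opposite sides of $\psi(B_i)$ and outside $N_J(\partial\psi(B_i))$.

Let $z\in F$. Then $zx_i\in x_iF$ and $zy_i\in y_iF$. By Lemma \ref{sat}(3), either one of these two points is within $J$ of $\partial\psi(B_i)$, or they are on opposite sides of $\psi(B_i)$. In both cases $z$ is within a uniformly bounded distance of $\partial\psi(B_i)$. Thus $\psi^{-1}(z)$ is uniformly close to both $W_{\xi_1}\cup W_{\eta_1}$ and $W_{\xi_2}\cup W_{\eta_2}$, and so to $F$. The same argument applies to $\psi^{-1}$, and we obtain the constant $R$.

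We turn to the winding class. Apply Lemma \ref{generic} with the arcs $I_1,I_3,I_2,I_4$ in counterclockwise order, and put
$$B=B_{\xi\eta},\qquad B'=\psi(B_{\xi'\eta'}).$$
Below, $\alpha$ ranges over $\{\xi,\eta\}$ and $\omega$ ranges over $\{\xi',\eta'\}$. Write $c'_\omega=\psi c_\omega$ and $W'_\omega=\psi(W_\omega)$. We shall show that $c_\eta+c'_{\xi'}$ is a coboundary on the edges far from $F$, which implies that $\psi\beta=\beta$. From here on, the meaning of ``far from $F$'' may depend on $\psi$ and on the four chosen points.

Define
$$D_\xi=B',\qquad D_\eta=G-B',\qquad D_{\xi'}=G-B,\qquad D_{\eta'}=B.$$
Thus $\alpha(j)$ escapes into the complement of $D_\alpha$, and $\psi(\omega(j))$ escapes into the complement of $D_\omega$. For any two functions we have the product rule
$$\delta(uw)(x,y)=u(x)\,\delta w(x,y)+w(y)\,\delta u(x,y).$$
Taking $u=\one_{B'}$ and $w=\one_B$, and using (\ref{cob}), we get
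\begin{equation}\label{prod}
\delta\one_{B\cap B'}=c_\eta+c'_{\xi'}+\epsilon,
\end{equation}
where
$$\epsilon(x,y)=\sum_\alpha\one_{D_\alpha}(x)\,c_\alpha(x,y)+\sum_\omega\one_{D_\omega}(y)\,c'_\omega(x,y).$$
It remains to prove that $\epsilon$ is a coboundary far from $F$. If $F$ is finite, $\epsilon$ simply vanishes there. In general, $W_\alpha$ and $W'_\omega$ may touch at places arbitrarily far from $F$, and we need the three observations below.

Choose $r_0$ so that edges in the support of $c_\alpha$ lie in $N_{r_0}(W_\alpha)$, and edges in the support of $c'_\omega$ lie in $N_{r_0}(W'_\omega)$. By Lemma \ref{walls} and the first part of the proof, any given neighborhoods of $W_\xi$ and $W_\eta$ are disjoint far from $F$, and the same holds for $W'_{\xi'}$ and $W'_{\eta'}$.
\medskip

\noindent(A) {\it There is a $J_1$ such that, for each $s$, the following holds far from $F$. Every point of $P\cap N_s(W_\alpha)\cap D_\alpha$ is within $J_1$ of $\partial B'$, and every point of $\psi(P)\cap N_s(W'_\omega)\cap D_\omega$ is within $J_1$ of $\partial B$.}
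\medskip

Indeed, as $F$ is normal in $P$, a point of $P\cap N_s(W_\alpha)$ far from $F$ lies in a coset $\alpha(j)qF$ with $d(1,q)\le s$ and $j$ large. The point $\alpha(j)q$ lies outside $D_\alpha$ and outside $N_J(\partial B')$. So the first statement follows from Lemma \ref{sat}(3). The second follows in the same way, using $\psi^{-1}(B)$.

Put $J_2=r_0+J_1+1$. As $W_\alpha\subset P$ and $W'_\omega\subset\psi(P)$, we deduce:
\medskip

\noindent(B) {\it Far from $F$, every point of $N_{r_0}(W_\alpha)$ is within $J_2$ of $G-D_\alpha$, and every point of $N_{r_0}(W'_\omega)$ is within $J_2$ of $G-D_\omega$.}
\medskip

Put $J_3=r_0+J_1+J_2+1$. By Lemma \ref{escape}, there are $t\ge J_3$ and $L$ such that every point at distance $t+1$ from $W_\xi\cup W_\eta$ is joined to $P$ by a path of length at most $L$ that misses the $J_3$-neighborhood of $W_\xi\cup W_\eta$. Since $\psi$ is bilipschitz, we can choose $t$ and $L$ so that the same holds for $W'_{\xi'}\cup W'_{\eta'}$ and $\psi(P)$.
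\medskip

\noindent(C) {\it Far from $F$, a point $x\in D_\alpha\cap D_\omega$ that is within $t+1$ of both $W_\alpha$ and $W'_\omega$ is within $t$ of both.}
\medskip

Suppose that $d(x,W_\alpha)=t+1$; the other case is symmetric. Take a path $\gamma$ as above from $x$ to a point $y\in P$. Its $(J_1+J_2)$-neighborhood misses $\partial B$ and contains $x$, so this neighborhood lies in $D_\omega$. A point of $\partial B'$ within $J_1$ of $\gamma$ would lie in $N_{r_0}(W'_\omega)$, and so by (B) it would be within $J_2$ of $G-D_\omega$. This is impossible, so $\gamma$ misses $N_{J_1}(\partial B')$. Since $x\in D_\alpha$, it follows that $y\in D_\alpha$ and $d(y,\partial B')>J_1$. This contradicts (A) with $s=L+t+1$, and (C) is proved.

Now let $Z_{\alpha\omega}=N_t(W_\alpha)\cap N_t(W'_\omega)$, and let
$$K=\bigcup_{\alpha,\omega}\left(D_\alpha\cap D_\omega\cap Z_{\alpha\omega}\right).$$
We claim that $\epsilon(x,y)=\delta\one_K(x,y)$ for each edge $xy$ far from $F$.

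Suppose first that the edge meets some $Z_{\alpha\omega}$. Then it is far from the other two half-walls. On this edge we therefore have $\delta\one_{D_\omega}=c_\alpha$ and $\delta\one_{D_\alpha}=c'_\omega$, and the other two terms of $\epsilon$ vanish. By (C), $\one_K=\one_{D_\alpha}\one_{D_\omega}$ at both $x$ and $y$. The claim now follows from the product rule.

Suppose instead that the edge meets no $Z_{\alpha\omega}$, so that $\delta\one_K(x,y)=0$. If $c_\alpha(x,y)=1$ and $x\in D_\alpha$, then by (B) the point $x$ is within $J_2$ of $\partial B'$. So $x$ is within $J_2+r_0\leq t$ of some $W'_\omega$, and hence $x\in Z_{\alpha\omega}$, a contradiction. The terms of $\epsilon$ involving $c'_\omega$ vanish for the same reason.

This proves the claim. By (\ref{prod}), $c_\eta+c'_{\xi'}=\delta(\one_{B\cap B'}+\one_K)$ far from $F$.
\end{proof}

\section{The quasi-isometry invariance of Seifert subgroups}\label{sec4}

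The group $G$ contains a free group of rank two, so it is not amenable. By a theorem of Whyte \cite{Why}, every quasi-isometry $f\co G\to G'$ is then a bounded distance from a bilipschitz bijection. Composing $f$ with a left translation changes our conclusions only by a conjugation. We therefore assume from now on that $f$ is a $\lambda$-map with $f(1)=1$.

\begin{lem}\label{finite}
For each $\mu$, the $\mu$-maps $\varphi\co G\to G'$ with $\varphi(1)=1$ fall into finitely many families such that, within each family, the class $\varphi\beta$ is constant and the sets $\varphi(F)$ are at uniformly bounded Hausdorff distance from one another.
\end{lem}

\begin{proof}
Take $\rho$ from Proposition \ref{local} for the constant $\mu^2$, and sort the maps by their restrictions to $N_\rho(1)$. If $\varphi_1$ and $\varphi_2$ have the same restriction, then that proposition applies to $\varphi_1^{-1}\varphi_2$.
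\end{proof}

The next statement does not require $P$ to be maximal.

\begin{prop}\label{stab}
There is a constant $y=y(G,G',P,\lambda)$ such that
$$d_{Haus}\big(f(\Stab_G(\beta)),\,\Stab_{G'}(f\beta)\big)\le y.$$
Likewise, $f(\Comm_G(F))\approx\{g'\in G':g'f(F)\approx f(F)\}$.
\end{prop}

\begin{proof}
Let $\mathcal{S}$ be the finite set of classes $\varphi\beta$, where $\varphi\co G\to G'$ is a $\lambda$-map with $\varphi(1)=1$. Choose $y$ so that any two members of $\mathcal{S}$ in the same $G'$-orbit are related by an element of length at most $y$.

Let $s\in\Stab_G(\beta)$. The map $L_{f(s)}^{-1}fL_s$ takes $1$ to $1$ and takes $\beta$ to $f(s)^{-1}f\beta$. So $f(s)^{-1}f\beta=g'f\beta$ for some $g'$ of length at most $y$. Then $f(s)g'$ fixes $f\beta$.

Conversely, let $s'\in\Stab_{G'}(f\beta)$, and put $g=f^{-1}(s')$. The $\lambda^2$-map $L_g^{-1}f^{-1}L_{s'}f$ fixes $1$ and takes $\beta$ to $g^{-1}\beta$. By Lemma \ref{finite}, applied to maps from $G$ to itself, $g^{-1}\beta$ lies in a fixed finite set. As before, $g$ is within a bounded distance of $\Stab_G(\beta)$.

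For the last statement, repeat the argument with the $\approx$-class of $F$ in place of $\beta$.
\end{proof}

\begin{lem}\label{max}
Suppose that $P$ is maximal. Let $S$ be a subgroup of $G$ that fixes a nontrivial winding class about $F$, and suppose that $S\cap P$ has non-elementary image in $\Phi$. Then $S\le P$. In particular, $\Stab_G(\beta)=P$.
\end{lem}

\begin{proof}
By Lemma \ref{E}, there is an $a\in S\cap P$ that centralizes $F$ and preserves no boundary line. Thus $v$ is the only vertex of $T$ fixed by $a$. Suppose that $g\in S-P$. Since $g$ fixes a class about $F$, we have $gF\approx F$, so $F_0=F\cap gFg^{-1}$ has finite index in $F$.

The element $k=a\cdot gag^{-1}$ of $S$ centralizes $F_0$. It is a product of elliptic elements with fixed sets $\{v\}$ and $\{gv\}$, so it is hyperbolic and its axis passes through $v$. By Lemma \ref{cyclic}, $\langle F_0,k\rangle$ has at least two coends. This contradicts maximality.
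\end{proof}

\begin{thm}\label{main}
Let $f\co G\to G'$ be a quasi-isometry between finitely generated groups. Let $P\ne G$ be a maximal Seifert subgroup of $G$ whose fiber $F$ has subexponential growth in $G$. Then there are subgroups $F'\lhd P'$ of $G'$ such that $P'/F'$ is a convex cocompact Fuchsian group and
$$f(F)\approx F',\qquad f(P)\approx P',\qquad f(\Comm_G(F))\approx\Comm_{G'}(F').$$
Moreover, $f$ takes each boundary subgroup of $P$ to within finite Hausdorff distance of a boundary subgroup of $P'$, and the latter has at least two coends in $G'$.
\end{thm}

\begin{proof}
Let $P'=\Stab_{G'}(f\beta)$. By Proposition \ref{stab} and Lemma \ref{max}, $f(P)\approx P'$. For $s\in P'$, put $\psi_s=f^{-1}L_sf$. These are $\lambda^2$-maps that fix $\beta$ and move $P$ by a uniformly bounded Hausdorff distance.

Given $p\in P$, choose $q\in P$ uniformly close to $\psi_s(p)$. The map $\chi=L_q^{-1}\psi_sL_p$ fixes $\beta$, so $\chi(F)\approx F$. It moves $1$ a bounded distance, so by Lemma \ref{finite} the distance $d_{Haus}(\chi(F),F)$ is uniformly bounded. That is, $\psi_s(pF)$ is uniformly close to $qF$. Thus $P'$ has a cobounded quasi-action on $\Phi$ by uniform quasi-isometries, and hence an action on $\partial\Phi=\Lambda$. A subset of $P'$ moves the basepoint of $\Phi$ a bounded distance if and only if it lies in a neighborhood of $f(F)$.

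We claim that $P'$ permutes the pairs of endpoints of boundary lines. By Lemma \ref{beta}, each such line is $\ell_e$ for some $e$. Let $r$ be large. By Lemma \ref{pi}, each component of $G-N_r(P)$ that meets $\Pi_e$ is contained in it. As $\Pi_e$ lies in no neighborhood of $P$, it contains a deep component $K$.

The stabilizer of $K$ in $P$ preserves $\ell_e$ and acts cocompactly on $\partial K$. Its image in $\Phi$ is infinite, since otherwise $\partial K$ would lie in a neighborhood of $F$, and $F$ would have two coends. So the points of $P$ within a suitable fixed distance of $\partial K$ accumulate at both ends of $\ell_e$. If $r$ is large enough, Lemma \ref{pi} shows that $\psi_s(K)$ lies in a single $\Pi_{e'}$. Points of $P$ near $\psi_s(\partial K)$ are then taken by $\pi$ to points near $\ell_{e'}$. Hence $s$ takes the ends of $\ell_e$ to the ends of $\ell_{e'}$, as claimed.

Identifying the two ends of each boundary line turns $\Lambda$ into a circle, on which $P'$ now acts by homeomorphisms. Since $P\neq G$, there are boundary lines, and they give a dense set of points in this circle. Fix three of these points, and let $F'$ be the subgroup of $P'$ that fixes each of them. The elements of $F'$ move the basepoint of $\Phi$ a uniformly bounded distance. So $F'$ lies in a neighborhood of $f(F)$. As the boundary lines form a locally finite family, $F'$ also has finite orbits on them. A homeomorphism of the circle that fixes three points preserves orientation, and therefore fixes every point that has a finite orbit. It follows that $F'$ is the kernel of the action on $\Lambda$. In particular it is normal in $P'$.

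The set $\Theta$ of elements of $P'$ within $y$ of $f(F)$ satisfies $\Theta\approx f(F)$. Its elements move the basepoint of $\Phi$ a bounded distance, so they take our three boundary lines to finitely many triples. Thus $\Theta$ lies in finitely many cosets of $F'$, and $F'\approx f(F)$. The statement about commensurizers now follows from Proposition \ref{stab}.

The quasi-action of $P'/F'$ on $\Phi$ is proper and cobounded. So $P'/F'$ is a hyperbolic group that acts faithfully on its boundary $\Lambda$. It preserves the cyclic order of this Cantor set up to reversal, and has finitely many orbits of gaps. Such a group is a convex cocompact Fuchsian group whose limit set is $\Lambda$ with the given cyclic order. This is a form of the convergence group theorem \cite{Tuk,Gab,CJ}; see \cite[Section 4]{Bow98}.

Finally, the stabilizers $P_\ell$ and $P'_\ell$ of a boundary line $\ell$ are both cobounded along $\ell$, so $f(P_\ell)\approx P'_\ell$. The boundary of $\pi^{-1}(U_\ell)$ lies in a neighborhood of $P_\ell$, and neither side of this set does. Hence $P_\ell$, and so $P'_\ell$, has at least two coends.
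\end{proof}

\begin{rmk}\label{uniform}
The theorem holds uniformly over cosets. Apply it to the maps $L_{f(g)}^{-1}fL_g$, and use Lemma \ref{finite} and the constant in Proposition \ref{stab}. We find finitely many subgroups of $G'$ such that each $f(gP)$ is within Hausdorff distance $y$ of a coset of one of them.
\end{rmk}

To obtain splittings we use the algebraic torus theorem of Dunwoody and Swenson \cite{DS}. Let $J$ be a codimension-one VPC$m$ subgroup of a finitely generated group $G'$, and suppose that no infinite index subgroup of $J$ has codimension one. The theorem states that $G'$ splits over a VPC$m$ subgroup, or $G'$ is virtually polycyclic, or $G'$ is an extension of a non-elementary Fuchsian group with VPC$(m-1)$ kernel. For $m=0$ the first case always holds, by Stallings' theorem.

\begin{cor}\label{split}
In Theorem \ref{main}, suppose that $F$ is virtually nilpotent of Hirsch length $n-1$. Then $G'$ splits over a virtually polycyclic subgroup of Hirsch length at most $n$.
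\end{cor}

\begin{proof}
Since $f(F)\approx F'$, the group $F'$ is finitely generated \cite[Theorem 5.1]{Vav} and quasi-isometric to $F$. So it is virtually nilpotent of Hirsch length $n-1$ \cite{Gro,Pan}. A boundary subgroup of $P'$ is thus VPC$n$, and it has at least two coends. Among its subgroups of codimension one in $G'$, choose one of least Hirsch length $m\le n$, and apply the torus theorem.

The group $G'$ is not virtually polycyclic. So we may assume that it has a normal VPC$(m-1)$ subgroup $F_1$ with non-elementary Fuchsian quotient. If this quotient is not cocompact, then it splits over a finite group, and we are done.

Suppose that it is cocompact. The image of $P'$ in it is not amenable, so the image of the normal subgroup $F'$ is finite. Comparing Hirsch lengths shows that $F'$ and $F_1$ are commensurable. Then $G'$ is a Seifert subgroup of itself, with fiber $F_1$ of subexponential growth, and it fixes the corresponding class $\beta_1$. By Proposition \ref{stab} applied to $f^{-1}$, the stabilizer of $f^{-1}\beta_1$ has finite index in $G$. By Lemma \ref{max} this stabilizer lies in $P$. This is impossible, since $P$ has infinite index.
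\end{proof}

\section{The quasi-isometry invariance of the vertices of Fuchsian type of the Scott--Swarup JSJ decomposition}

Let $G$ be a one-ended, finitely presented group with no codimension-one VPC subgroups of length less than $n$. The decomposition $\Gamma_n(G)$ is constructed in \cite[Chapter 12]{SS}, and \cite[Section 6]{Vav} gives a summary for $n=1$. It is a minimal bipartite graph of groups, and one class of its vertices are called $V_0$-vertices. We use the following facts about its Bass--Serre tree.
\begin{enumerate}
\item Every nontrivial almost invariant subset of $G$ over a VPC$n$ subgroup $H$ is enclosed by a $V_0$-vertex, and $H$ fixes this vertex. Two such sets that cross are enclosed by a common $V_0$-vertex.
\item A $V_0$-vertex that encloses sets over two non-commensurable subgroups is of Fuchsian type.
\item The group of a vertex of Fuchsian type has a normal VPC$(n-1)$ subgroup, its fiber. The quotient is a finitely generated Fuchsian group that is neither finite nor two-ended, and the incident edge groups are the peripheral subgroups. The quotient may be Euclidean, but only if $G$ is virtually polycyclic.
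\end{enumerate}

\begin{lem}\label{jsjmax}
If $G$ is not virtually polycyclic, then each vertex group $P$ of Fuchsian type of $\Gamma_n(G)$ is a maximal Seifert subgroup.
\end{lem}

\begin{proof}
The fiber $F$ has one coend, since none of its subgroups has codimension one. So $P$ is a Seifert subgroup. Suppose that $k$ acts hyperbolically on the tree and centralizes a finite index subgroup $F_0$ of $F$. If $\langle F_0,k\rangle$ had two coends, it would have a subgroup of codimension one. This subgroup would have Hirsch length $n$, and so would contain a nonzero power of $k$. By (1) it would also fix a vertex, which is impossible.
\end{proof}

\begin{thm}\label{jsj}
Let $n\ge1$, and let $f\co G\to G'$ be a quasi-isometry between one-ended, finitely presented groups that have no codimension-one VPC subgroups of length less than $n$. Let $P\neq G$ be a vertex group of Fuchsian type of $\Gamma_n(G)$ whose fiber has subexponential growth in $G$. Then $f(P)\approx Q$ for a vertex group $Q$ of Fuchsian type of $\Gamma_n(G')$, and $f$ takes the fiber of $P$ to within finite Hausdorff distance of the fiber of $Q$.
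\end{thm}

\begin{proof}
Since $P\ne G$, the Fuchsian quotient of $P$ has boundary, so $G$ contains a free group of rank two. By Lemma \ref{jsjmax}, Theorem \ref{main} applies and gives subgroups $F'\lhd P'$. The fiber $F$ is virtually nilpotent, being virtually polycyclic of subexponential growth. So $F'$ is VPC$(n-1)$, as in Corollary \ref{split}.

Choose $k_1,k_2\in P'$ whose images in $P'/F'$ are hyperbolic with crossing axes. Let $\xi_i,\eta_i\in\Lambda$ be the fixed points of $k_i$, and put $H_i=\langle F',k_i\rangle$. By Lemma \ref{pi}, the boundary of $B_i=f(B_{\xi_i\eta_i})$ lies in a neighborhood of $H_i$. Each of the four intersections of a side of $B_1$ with a side of $B_2$ contains points of $f(P)$ arbitrarily far from $H_1\cup H_2$.

No infinite index subgroup of $H_i$ has codimension one. So there are only finitely many deep components in the complement of a neighborhood of $H_i$, and a finite index subgroup of $H_i$ preserves them all. Thus $B_i$ agrees far from $H_i$ with a nontrivial almost invariant set over a finite index subgroup of $H_i$. These two sets cross. By (1) and (2), some vertex group $Q$ of Fuchsian type contains finite index subgroups of both $H_1$ and $H_2$.

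A VPC$n$ subgroup of $Q$ contains a finite index subgroup of the fiber $F_Q$. So $F_Q$ is commensurable with $H_1\cap H_2$, and hence with $F'$. In particular $f(F)\approx F_Q$, and $F_Q$ has subexponential growth in $G'$.

By Lemma \ref{jsjmax}, $Q$ is a maximal Seifert subgroup of $G'$. The group $P'$ fixes $f\beta$, which is a nontrivial class about $F_Q$, and $P'\cap Q$ contains nonzero powers of $k_1$ and $k_2$. Lemma \ref{max} shows that $P'\le Q$.

For the reverse inclusion, let $\beta_Q$ be the winding class of $Q$, and let $S=\Stab_G(f^{-1}\beta_Q)$. By Proposition \ref{stab} and Lemma \ref{max}, $S\approx f^{-1}(Q)$. Since $P'\leq Q$, the group $P$ lies in a neighborhood of $S$, so $S\cap P$ has finite index in $P$. As $f^{-1}\beta_Q$ is a nontrivial class about $F$, Lemma \ref{max} gives $S\le P$. Therefore $f(P)\approx Q$.
\end{proof}

\begin{rmk}
For $n\le2$, the hypotheses on $G'$ follow from those on $G$. Finite presentability and one-endedness are quasi-isometry invariants. So is having a two-ended subgroup of codimension one, among one-ended finitely presented groups, by \cite{DS} and \cite{Pap05}.
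\end{rmk}

\section{Application to groups that are not finitely presented}

A group that is only finitely generated need not have a JSJ decomposition, and we cannot count on finding maximal Seifert subgroups in it. When the fiber is finite, we can do without them.

\begin{thm}\label{fg}
Let $G$ be a one-ended, finitely generated group that has a Seifert subgroup with finite fiber. Then every finitely generated group quasi-isometric to $G$ splits over a two-ended subgroup or is virtually a surface group.
\end{thm}

\begin{proof}
Let $f\co G\to G'$ be a $\lambda$-map with $f(1)=1$. It suffices to find an element $g\in G'$ of infinite order that fixes $f\beta$. For then $\langle g\rangle$ has at least two coends, by Lemma \ref{cyclic} with $F_0$ trivial. As $G'$ is one-ended, the torus theorem gives the result.

Choose disjoint closed arcs $I_1,I_3,I_+,I_4,I_2,I_-$ in counterclockwise order, whose interiors meet $\partial E$. Choose $a\in E$ with attracting fixed point in the interior of $I_+$ and repelling fixed point in the interior of $I_-$. Let $\rho$ be large enough for Proposition \ref{local} and Lemma \ref{generic}, with the constant $\lambda^2$.

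Infinitely many of the maps $\varphi_i=L_{f(a^i)}^{-1}fL_{a^i}$, $i\geq 0$, have the same restriction to $N_\rho(1)$. Choose two of them, $\varphi_i$ and $\varphi_j$, with $m=j-i$ so large that $a^m$ takes $S^1-I_-$ into $I_+$. Put
$$\chi=\varphi_j^{-1}\varphi_i\qquad\hbox{and}\qquad g=f(a^j)f(a^i)^{-1}.$$
Then $\chi$ fixes $N_\rho(1)$ pointwise, and
$$f^{-1}L_gf=L_{a^j}\,\chi\,L_{a^{-i}}.$$
Both $a$ and $\chi$ fix $\beta$, so $g$ fixes $f\beta$. Also $L_g$ is conjugate to $\psi=L_{a^m}\chi$, so it remains to show that $\psi$ has infinite order.

Apply Lemma \ref{generic} to $\chi$, and put $B_0=B_{\xi\eta}$ and $B_1=B_{\xi'\eta'}$. The arc $(\xi',\eta')$ is contained in $(\xi,\eta)$. So the sequences $\xi(l)$ and $\eta(l)$ escape into the complement of $\chi(B_1)$, while $\chi(\xi'(l))$ and $\chi(\eta'(l))$ escape into $B_0$. Since $F$ is finite, $\partial B_0$ and $\partial\chi(B_1)$ lie within a bounded distance of these sequences. Hence $\chi(B_1)-B_0$ has finite boundary. Its complement is infinite and $G$ is one-ended, so this set is finite.

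Similarly, since $a^m(\xi,\eta)\subset I_+$, the sequences $a^m\xi(l)$ and $a^m\eta(l)$ escape into $B_1$, while $\xi'(l)$ and $\eta'(l)$ escape into the complement of $a^mB_0$. So $a^mB_0-B_1$ is finite and $B_1-a^mB_0$ is infinite.

It follows that $\psi(B_1)-B_1$ is finite and $B_1-\psi(B_1)$ is infinite. By induction, $B_1-\psi^l(B_1)$ is infinite for every $l\ge1$. Thus $\psi$ has infinite order.
\end{proof}

\end{document}
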